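\documentclass[aps,pre,onecolumn,nofootinbib,11pt,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Much Space Fits in Hilbert Space: A Sharp Threshold for Lattice Structure in Generic Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice theory needs a Hilbert space with many tensor factors, and a typical dimension $N$ allows only about $\ln\ln N$ of them. This arithmetic obstruction disappears if the lattice may occupy one summand of a direct sum. We determine the dynamical obstruction that takes its place. We allow any subspace, any site dimension and any local couplings, and measure the tunneling and non-local terms together in units of the level spacing. For a Hamiltonian from the Gaussian unitary ensemble we prove that there is a critical error $\delta_c=\sqrt{\langle u^3\rangle/12}$, where $\langle u^3\rangle$ is the third moment of the level-spacing distribution. Below $\delta_c$ the largest $k$-local lattice has $\log_2\ln N+k\log_2\ln\ln N+O(1)$ sites, with $k$ replaced by $1$ for short-range interactions. Above $\delta_c$ it has $\log_2N+O(1)$ sites. We show that every Hamiltonian, apart from a small remainder, is a direct sum of lattices that attain the first value to leading order. We also show that a lattice larger than this value can be located inside a random remainder. We discuss what these results imply for the emergence of space.
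\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian on an abstract Hilbert space has no invariants besides its energy levels. The theories with which we describe nature come with far more: a set of sites, observables at each site, and a rule saying which sites interact. Accounts of classical behavior take this structure as an input \cite{Zurek}, and a growing literature asks where it comes from \cite{ZLL,CPR,CS}. The question is usually posed in finite dimension, as gravitational entropy bounds suggest it should be \cite{BCS}.

Pollack and Singh \cite{PS} found an arithmetic obstruction. A typical integer $N$ has about $\ln\ln N$ prime factors \cite{HR}, whereas a lattice filling a Hilbert space of dimension $N$ would need of order $\ln N$. They also pointed out a way around it. The lattice could be a direct summand, weakly coupled to a remainder, and they introduced the \emph{tunneling spread} to measure that coupling. How large a summand the Hamiltonian actually permits was not determined.

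Other work gives conflicting indications. Cotler, Penington and Ranard \cite{CPR} showed by counting parameters that a generic Hamiltonian is not \emph{exactly} local on the whole Hilbert space, and they left the approximate question open. Loizeau, Morone and Sels \cite{LMS} then found numerically that random matrices are \emph{approximately} 2-local, with an error exponentially small in the number of qubits (see also \cite{LS}). Recently Cao et al.\ \cite{Cao} gave a procedure that recasts any Hamiltonian of dimension $2^n$ as a one-dimensional lattice theory with residual interactions. As far as we know, no bound has been proved that allows for both a remainder and an error.

We will address two questions:
\begin{itemize}
\item How many sites can a lattice theory have if it is to be found, on some subspace and to a given accuracy, inside a generic Hamiltonian?
\item If a Hamiltonian contains a true lattice next to a structureless remainder, when can the two be told apart?
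\end{itemize}

By a generic Hamiltonian we mean an $N\times N$ matrix from the Gaussian unitary ensemble (GUE). Suppose that a lattice of $n$ sites has of order $n^\alpha$ allowed interaction terms. Thus $\alpha=1$ for short-range interactions in any spatial dimension, and $\alpha=k$ for all-to-all $k$-body interactions. Let $n_{\max}(\delta)$ be the largest number of sites attainable with a root-mean-square error of at most $\delta$ level spacings. Our main result is that, with probability tending to one as $N\to\infty$,
\begin{equation}\label{main}
n_{\max}(\delta)=
\begin{cases}
\log_2\ln N+\alpha\log_2\ln\ln N+O(1), & 0<\delta<\delta_c,\\[2pt]
\log_2N+O(1), & \delta>\delta_c,
\end{cases}
\qquad
\delta_c=\sqrt{\frac{\langle u^3\rangle}{12}} .
\end{equation}
Here $\langle u^3\rangle$ is the third moment of the exact GUE spacing distribution. Approximating that distribution by the Wigner surmise gives $\delta_c\approx\sqrt{\pi/24}\approx0.36$.

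So the doubly logarithmic ceiling of Ref.~\cite{PS} returns, for a reason unrelated to arithmetic. It holds for every large $N$, including powers of two. It survives the passage to direct sums and a finite error, it is attained up to a bounded number of sites, and it fails abruptly at $\delta_c$.

The closest mathematical work concerns Hilbert cubes, the sets $\{b+\sum_ih_iz_i:z_i\in\{0,1\}\}$, which are the spectra of non-interacting qubits. Szemer\'edi's cube lemma \cite{Sz} finds a cube of dimension about $\log_2\log_2N$ in every dense subset of $\{1,\dots,N\}$. S\'andor \cite{Sandor} showed that in a subset chosen by independent coin flips, the largest non-degenerate cube has dimension close to $\log_2\log_2N+\log_2\log_2\log_2N$. His theorem is the counterpart of the first line of Eq.~\eqref{main} for free spins, independent integer levels and zero error. We must handle interacting and non-commuting Hamiltonians, correlated levels, and an averaged error, and it is the averaged error that produces the transition.

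In Section~\ref{sec:sectors} we define lattice sectors and relate them to matchings of energy levels. Sections~\ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds in the first line of Eq.~\eqref{main}, and Section~\ref{sec:macro} proves the second line. In Section~\ref{sec:sums} we fill almost all of Hilbert space with lattices. Section~\ref{sec:hidden} answers the second question. We turn to physical implications in Section~\ref{sec:cosmo} and conclude in Section~\ref{sec:concl}. The random-matrix facts that we use are stated in the Appendix.

\section{Lattice Sectors and Level Matching}\label{sec:sectors}

We first say what counts as local. For each $n$ fix an \emph{interaction pattern} $\cS_n$, a family of subsets of $\{1,\dots,n\}$. We require that it contain all singletons, that it be closed under taking subsets, and that its members have at most $k$ elements, with $k$ independent of $n$. We assume that $s_n=|\cS_n|$ lies between two positive constant multiples of $n^\alpha$.

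A Hermitian operator $K$ on $(\mathbb C^q)^{\otimes n}$ is \emph{local} if it is a sum of terms supported on members of $\cS_n$. The local operators form a real vector space of dimension at most $s_nq^{2k}$. The site dimension $q\ge2$ is arbitrary and may grow with $N$. We write $D=q^n$, and we call $K$ \emph{free} if it is a sum of single-site terms.

A \emph{lattice sector} of a Hamiltonian $H$ on $\Hil$ consists of an isometry $W:(\mathbb C^q)^{\otimes n}\to\Hil$ and a local operator $K$. Its \emph{error} is
\begin{equation}\label{error}
\eps(W,K)=D^{-1/2}\,\|HW-WK\|_2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. To interpret it, let $P=WW^\dagger$ and $H_{\rm tunnel}=PH(1-P)+(1-P)HP$. The two terms of $HW-WK=(1-P)HW+W(W^\dagger HW-K)$ are orthogonal, so
\begin{equation}
\eps^2=\frac1{2D}\Tr H_{\rm tunnel}^2+\frac1D\|W^\dagger HW-K\|_2^2 .
\end{equation}
The first term is the tunneling spread of Ref.~\cite{PS}, averaged over a basis of the sector. The second measures non-locality within the sector. When $W$ is unitary and optimally chosen, it is twice the cost function of Ref.~\cite{LMS}. The error also controls the dynamics, since Duhamel's formula gives
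\begin{equation}\label{duhamel}
D^{-1/2}\|e^{-iHt}W-We^{-iKt}\|_2\le\eps|t| .
\end{equation}

We denote the GUE matrix by $G$, with probability density proportional to $\exp(-\pi^2\Tr G^2/2N)$. Its levels $\lambda_1,\dots,\lambda_N$ have asymptotic density
\begin{equation}
\sigma(x)=\sqrt{1-x^2/\Lambda^2},\qquad \Lambda=2N/\pi .
\end{equation}
The unit of energy is therefore the mean spacing at the center of the band. We define $n_{\max}(\delta)$ as the largest $n$ for which $G$ has a sector, with any $q$, of error at most $\delta$, and we abbreviate
\begin{equation}
\nu(N)=\log_2\ln N+\alpha\log_2\ln\ln N .
\end{equation}
``With high probability'' means with probability tending to one as $N\to\infty$. Constants may depend on the pattern and on fixed parameters such as $\delta$, but never on $N$, $n$ or $q$. Estimates involving $G$ are understood to hold for $N$ large enough.

Sectors are closely tied to matchings. Let $x_1,\dots,x_D$ be the levels of $K$, with eigenvectors $\ket{x_j}$. If we match each $x_j$ to a different level $\lambda_{i(j)}$ and set $W\ket{x_j}=\ket{\lambda_{i(j)}}$, we get a sector with no tunneling and with
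\begin{equation}\label{matcherror}
\eps^2=\frac1D\sum_j(x_j-\lambda_{i(j)})^2 .
\end{equation}
All of our constructions are of this kind.

For the converse we consider the slightly more general Hamiltonian $H=G\oplus H_0$, where the second summand may be absent. Let $P_G$ project onto the first summand, and let
\begin{equation}
w=D^{-1}\Tr(W^\dagger P_GW)
\end{equation}
be the weight of the sector there. Given $R>0$, define the cost of the best partial matching,
\begin{equation}\label{Phi}
\Phi_R(K)=\min\Big[\sum_{j\ \rm matched}(x_j-\lambda_{i(j)})^2+R^2\,\#\{j\ \text{unmatched}\}\Big].
\end{equation}
The minimum runs over injective assignments of some of the $x_j$ to levels of $G$.

We now adapt the argument of Hoffman and Wielandt \cite{HW}. The matrix $M_{ij}=|\bra{\lambda_i}W\ket{x_j}|^2$ has row and column sums at most one, and its entries add up to $wD$. Keeping only the part $P_G(HW-WK)$ of the error gives
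\begin{equation}
D\eps^2+R^2(1-w)D\ge\sum_{i,j}M_{ij}(\lambda_i-x_j)^2+R^2\sum_j\Big(1-\sum_iM_{ij}\Big).
\end{equation}
The right side is affine in $M$, and the extreme points of the set of doubly substochastic matrices are the partial matchings. Hence every sector obeys
\begin{equation}\label{reduction}
\eps^2+R^2(1-w)\ge\Phi_R(K)/D .
\end{equation}

\section{The Non-Genericity of Large Lattice Sectors}\label{sec:upper}

Let $\xi(x)$ be the distance from $x$ to the nearest level of $G$. Let $E(u)$ be the limiting probability that an interval of length $u$ at the band center contains no level, and put
\begin{equation}\label{mR}
m(R)=\int_0^R2r\,E(2r)\,dr,\qquad \delta_c^2=m(\infty).
\end{equation}
Thus $\delta_c$ is the root-mean-square distance from a fixed energy to the nearest level, where the levels are densest. In the Appendix we check that this agrees with Eq.~\eqref{main}, and we show that no other energy does better:
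\begin{equation}\label{uniform}
\liminf_{N\to\infty}\ \inf_{x\in\mathbb R}\ \Ex\min\{\xi(x),R\}^2\ge m(R).
\end{equation}

A spectrum chosen in advance should therefore have an error of at least about $\delta_c$. We have to show that tuning the couplings after seeing $G$ does not help. The precise statement is the following.

\emph{Fix $\delta,R,\eta>0$. There is a constant $A$ such that, with high probability and simultaneously for all $H_0$ with $\|H_0\|\le N$, every sector of $G\oplus H_0$ with $n\ge\nu(N)+A$ sites and error at most $\delta$ satisfies}
\begin{equation}\label{key}
(\delta+\eta)^2+R^2(1-w)\ge m(R)-\eta .
\end{equation}

We begin with one fixed $K$, whose levels may be clustered or degenerate in any way. For each integer $a$, let $d_a$ be the number of its levels in $[a,a+1)$, and let $\phi_a$ be the cost \eqref{Phi} for these levels alone. Restricting an optimal matching to each cell shows that
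\begin{equation}
\Phi_R(K)\ge\sum_a\phi_a .
\end{equation}
It never pays to match across a distance greater than $R$. So $\phi_a$ depends only on the levels of $G$ in $B_a=[a-R,a+1+R)$, and it cannot increase when a level is added.

Write $\cN(I)$ for the number of levels of $G$ in a set $I$, and $\mu(I)$ for its mean. The mean density is at most $2$ everywhere by Eq.~\eqref{density}, so $\mu(B_a)\le\mu_0\equiv2(2R+1)$. Set
\begin{equation}
d_*=\frac{4R^2\mu_0}{\eta},\qquad \theta=\min\Big\{\frac1{R^2},\frac{2\eta}{R^4d_*}\Big\}.
\end{equation}
We claim that every cell satisfies
\begin{equation}\label{cell}
\Ex\,e^{-\theta\phi_a}\le\exp\big[-\theta\,(m(R)-\eta/2)\,d_a\big].
\end{equation}

Suppose first that $d_a\le d_*$. Each level $x_j$ in the cell costs at least $\min\{\xi(x_j),R\}^2$, so Eq.~\eqref{uniform} gives $\Ex\phi_a\ge(m(R)-\eta/4)d_a$. Since $0\le\phi_a\le R^2d_a$, Hoeffding's lemma \cite{Hoeffding} gives
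\begin{equation}
\ln\Ex\,e^{-\theta\phi_a}\le-\theta\,\Ex\phi_a+\tfrac18\theta^2R^4d_a^2\le-\theta\,\Ex\phi_a+\tfrac14\theta\eta d_a ,
\end{equation}
which proves Eq.~\eqref{cell} in this case.

Suppose instead that $d_a>d_*$. At most $\cN(B_a)$ of the levels in the cell can cost less than $R^2$, so $\phi_a\ge R^2(d_a-\cN(B_a))$. Using Eq.~\eqref{chernoff} and $e^t-1\le2t$ for $0\le t\le1$, we find
\begin{equation}
\ln\Ex\,e^{-\theta\phi_a}\le-\theta R^2d_a+2\theta R^2\mu_0\le-\theta(R^2-\eta/2)d_a .
\end{equation}
Because $m(R)\le R^2$, Eq.~\eqref{cell} holds here too.

To combine the cells we split them into classes, as in Ref.~\cite{Janson}. Let $g=\lceil2R+1\rceil$. Within one residue class of $a$ modulo $g$ the sets $B_a$ are disjoint, and each $e^{-\theta\phi_a}$ is a nonnegative increasing function of the levels in $B_a$. By negative association, Eq.~\eqref{NA}, the mean of their product is at most the product of their means. H\"older's inequality over the $g$ classes then gives
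\begin{equation}
\Ex\,e^{-\theta\Phi_R(K)/g}\le\prod_a\big(\Ex\,e^{-\theta\phi_a}\big)^{1/g}\le\exp\big[-\theta\,(m(R)-\eta/2)D/g\big].
\end{equation}
By Markov's inequality,
\begin{equation}\label{LD}
\Prob\big[\Phi_R(K)\le(m(R)-\eta)D\big]\le e^{-c_0D},\qquad c_0=\frac{\theta\eta}{2g}.
\end{equation}
Neither $c_0$ nor the required size of $N$ depends on $K$ or $D$.

Now we let $K$ vary. With high probability $\|G\|\le N$. A sector of error at most $\delta$ then has $D^{-1/2}\|K\|_2\le N+\delta\le2N$. In the norm $D^{-1/2}\|\cdot\|_2$, the ball of radius $2N$ in the space of local operators has an $\eta$-net with at most
\begin{equation}
(1+4N/\eta)^{p}\le N^{2p}
\end{equation}
points, where $p=s_nq^{2k}$. Suppose that
\begin{equation}\label{large}
D\ge(4/c_0)\,p\ln N .
\end{equation}
Then the event in Eq.~\eqref{LD} occurs somewhere on the net with probability at most $e^{-c_0D/2}$. At most $D$ pairs $(q,n)$ have $q^n=D$, and the sum of $De^{-c_0D/2}$ over $D\ge(4/c_0)\ln N$ tends to zero. So, with high probability, $\Phi_R(K')>(m(R)-\eta)D$ for every net point $K'$ and every pair $(q,n)$ obeying Eq.~\eqref{large}. This event depends on $G$ alone.

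Replacing $K$ by the nearest net point raises the error by at most $\eta$ and leaves $w$ unchanged. Equation~\eqref{reduction} then yields Eq.~\eqref{key}. Finally, for $n\ge2k$ the condition \eqref{large} follows, for all $q$, from
\begin{equation}
2^{n-2k}\ge(4/c_0)\,s_n\ln N .
\end{equation}
Since $s_n=O(n^\alpha)$, this holds for all $n\ge\nu(N)+A$ once $A$ is large enough. The statement is proved.

For $H=G$ we have $w=1$. If $\delta<\delta_c$, we can choose $R$ large and $\eta$ small so that $(\delta+\eta)^2<m(R)-\eta$, and then no sector can satisfy Eq.~\eqref{key}. Hence, with high probability,
\begin{equation}\label{upper}
n_{\max}(\delta)\le\nu(N)+O(1)\qquad(\delta<\delta_c).
\end{equation}

\section{Accidental Lattices}\label{sec:lower}

The bound \eqref{upper} credits each coupling with the ability to fit of order $\ln N$ levels. We now show that this much fitting is possible, already with qubits and commuting interactions.

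\emph{For every fixed $\delta>0$, with high probability $G$ has a sector of $\nu(N)+O(1)$ qubits with no tunneling, in which every level is matched to within $\delta$.}

Let $n$ be the largest integer such that
\begin{equation}\label{nchoice}
\frac{2^n}{s_n}\ln(1+1/\delta)\le\frac14\ln N .
\end{equation}
Then $n=\nu(N)+O(1)$ and $D=2^n\le(\ln N)^2$. Put $s=s_n$, $h=\sqrt N$ and $B=\lfloor N^{1/3}\rfloor$. For couplings $c=(c_S)\in\{1,\dots,B\}^{\cS_n}$ define
\begin{equation}
f_c(z)=\sum_{S\in\cS_n}c_S\prod_{i\in S}z_i,\qquad K_c\ket z=h\,f_c(z)\ket z,\qquad z\in\{0,1\}^n .
\end{equation}
The operator $K_c$ is local, and every allowed interaction has a strength of at least $\sqrt N$ level spacings.

Call $c$ \emph{good} if $f_c$ is injective. If $z$ and $z'$ differ in bit $i$, then $c_{\{i\}}$ appears in $f_c(z)-f_c(z')$ with coefficient $\pm1$. So all but a fraction $D^2/B$ of the $c$ are good.

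The image $V_c$ of $f_c$ lies in $\{1,\dots,sB\}$. To each $v$ in this range we attach the window $I_v=[hv-\delta,hv+\delta]$, with count $\cN_v$ and mean $\mu_v$. The windows are disjoint and lie within $o(N)$ of the band center. The mean density there exceeds $1/2$, so $\mu_v\ge\delta$. Consider
\begin{equation}
Z=B^{-s}\sum_{c\ \rm good}\ \prod_{v\in V_c}\frac{\cN_v}{\mu_v}.
\end{equation}
If $Z>0$, some good $K_c$ has a level of $G$ in each of its windows, which is what we want. Since $\Prob[Z>0]\ge(\Ex Z)^2/\Ex Z^2$, it suffices to estimate two moments.

For the first moment, the mean of $\prod_{v\in V_c}\cN_v$ is the integral of $\det[\Gamma(y_i,y_j)]$ over one point $y_i$ in each window, where $\Gamma$ is the GUE kernel. Rescale this matrix to have unit diagonal. By Eq.~\eqref{decay} its other entries are at most $C/h$ in size, so its eigenvalues are at least $1-CD/h$. Therefore
\begin{equation}
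\Ex Z\ge(1-D^2/B)(1-CD/h)^D=1-o(1).
\end{equation}

For the second moment, write $\cN_v^2=\cN_v(\cN_v-1)+\cN_v$ in each window shared by $c$ and $c'$, and apply Eq.~\eqref{hadamard}. A shared window contributes at most $(\mu_v^2+\mu_v)/\mu_v^2\le1+1/\delta$, and any other window at most one. Thus
\begin{equation}\label{second}
\Ex Z^2\le B^{-2s}\sum_{c,c'}(1+1/\delta)^{|V_c\cap V_{c'}|}.
\end{equation}

We must show that large overlaps are rare. Fix $c$. For each $c'$ let $T=\{z:f_{c'}(z)\in V_c\}$, so that $|V_c\cap V_{c'}|\le|T|$. Evaluation at $z$ is a linear functional of the couplings. Let $r$ be the rank of these functionals as $z$ ranges over $T$. We claim that
\begin{equation}\label{rank}
|T|\le rD/s .
\end{equation}

Because $\cS_n$ is closed under subsets, the monomials $\prod_{i\in S}z_i$ span the same space as the characters $\chi_S(z)=\prod_{i\in S}(-1)^{z_i}$. Hence $r$ is the dimension of the span of the vectors $u_z=(\chi_S(z))_{S\in\cS_n}$ with $z\in T$. These vectors have $|u_z|^2=s$, and orthogonality of characters makes the sum of $u_zu_z^{\mathsf T}$ over all $z$ equal to $D$ times the identity. If $\Pi$ projects onto their span, then
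\begin{equation}
s|T|=\sum_{z\in T}|\Pi u_z|^2\le\sum_{z\in\{0,1\}^n}|\Pi u_z|^2=Dr,
\end{equation}
which is Eq.~\eqref{rank}.

If the rank is $r$, there are $r$ strings with independent functionals at which $f_{c'}$ takes values in $V_c$. There are at most $D^{2r}$ choices of the strings and the values. Each choice imposes $r$ independent linear equations, which have at most $B^{s-r}$ solutions $c'$. So the fraction of $c'$ with rank $r$ is at most $(D^2/B)^r$. Combining this with Eqs.~\eqref{nchoice}, \eqref{second} and \eqref{rank},
\begin{equation}
\Ex Z^2\le\sum_{r\ge0}\Big[\frac{D^2}{B}(1+1/\delta)^{D/s}\Big]^r\le\sum_{r\ge0}\Big[\frac{D^2N^{1/4}}B\Big]^r=1+o(1).
\end{equation}
Hence $Z>0$ with high probability. Together with Eq.~\eqref{upper}, this proves the first line of Eq.~\eqref{main}.

The sector just built has $\|GW-WK\|\le\delta$ in operator norm, and that norm dominates the error \eqref{error}. The first line of Eq.~\eqref{main} therefore holds for the operator norm as well.

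\section{Macroscopic Lattices Above the Critical Error}\label{sec:macro}

Above $\delta_c$ no tuning should be needed, since matching each $x_j$ to its nearest level already costs about $\delta_c^2$. The difficulty is that two of the $x_j$ may claim the same level. We resolve such conflicts in a form that will also serve in the next section.

Fix $\tau,\eta\in(0,1/2]$ and $\ell\ge2+8/(\eta\sqrt\tau)$. Let $\cB=[-(1-\tau)\Lambda,(1-\tau)\Lambda]$, where the mean density lies between $\sqrt\tau$ and $2$. Consider non-random energies $x_1,\dots,x_D$, with $D\ge\sqrt N$ and $|x_j|\le(1-2\tau)\Lambda$. Let $a(I)$ count those in $I$, and assume that
\begin{equation}\label{load}
a(I)\le(1-\eta)\,\mu(I)\quad\text{for all closed intervals }I\subset\cB\text{ with }|I|\ge\ell .
\end{equation}
If the $x_j$ are pairwise at least $\ell$ apart, put $y_j=\min\{\xi(x_j),\ell\}$. Otherwise put $y_j=\ell$ for all $j$.

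\emph{With high probability all the $x_j$ can be matched to distinct levels of $G$ so that}
\begin{equation}\label{matchbound}
\frac1D\sum_j(x_j-\lambda_{i(j)})^2\le\frac1D\sum_j\Ex y_j^2+C_1e^{-c_1\ell}+o(1),
\end{equation}
\emph{where $C_1,c_1>0$ depend only on $\tau$ and $\eta$.}

To prove this, call a closed interval $J\subset\cB$ with integer endpoints \emph{thin} if $\cN(J)\le(1-\eta/2)\mu(J)$. By Eq.~\eqref{chernoff} this has probability at most $\exp(-\eta^2\sqrt\tau\,|J|/8)$. There are $O(N^2)$ candidates for $J$, so with high probability no thin interval is longer than $L=(\ln N)^2$.

Let $b_j$ be the largest value of $|J|+2$ among thin intervals that come within distance one of $x_j$ and have $\ell-2\le|J|\le L$. Set $b_j=0$ if there is none. At most $t+3$ candidates have length $t$, so
\begin{equation}\label{bj}
\Ex b_j^2\le\sum_{t\ge\ell-2}(t+3)(t+2)^2e^{-\eta^2\sqrt\tau\,t/8}\le C_1e^{-c_1\ell}.
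\end{equation}

We will match $x_j$ inside $U_j=[x_j-r_j,x_j+r_j]\subset\cB$, where $r_j=\max\{y_j,b_j\}$. Assume that no thin interval is longer than $L$. We claim that any closed interval $I\subset\cB$ containing some $U_j$ satisfies
\begin{equation}\label{hall}
\cN(I)\ge a(I).
\end{equation}

If $|I|<\ell$, then $y_j<\ell$. So we are in the separated case and $y_j=\xi(x_j)$, which gives $\cN(I)\ge1\ge a(I)$.

If $|I|\ge\ell$, let $J$ be the largest subinterval of $I$ with integer endpoints. It has $|J|\ge|I|-2$, $\mu(J)\ge8/\eta$ and $\mu(I)\le\mu(J)+4$. Were Eq.~\eqref{hall} false, we would have
\begin{equation}
\cN(J)<(1-\eta)(\mu(J)+4)\le(1-\eta/2)\mu(J),
\end{equation}
so $J$ would be thin. It comes within distance one of $x_j$, and therefore $b_j\ge|J|+2\ge|I|\ge2b_j$. Since $|I|>0$, this is impossible, and Eq.~\eqref{hall} follows.

The union of any subfamily of the $U_j$ is a disjoint union of closed intervals to which Eq.~\eqref{hall} applies. It thus contains at least as many levels as the subfamily has members. Hall's marriage theorem provides a matching with $\lambda_{i(j)}\in U_j$, whose total cost is at most $\sum_j(y_j^2+b_j^2)$.

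It remains to replace this sum by its mean. The $j$th term is $O(L^2)$, and it is a decreasing function of the levels within distance $L+2$ of $x_j$. By negative association, two terms with $|x_i-x_j|>2L+4$ have non-positive covariance. By Eq.~\eqref{load}, each $x_j$ has only $O(L)$ closer neighbors. The variance of the sum is therefore $O(DL^5)=o(D^2)$. Chebyshev's inequality and Eq.~\eqref{bj} now give Eq.~\eqref{matchbound}.

We apply this with $\tau=1/4$, $\eta=1/2$ and $\ell\ge34$. Let the $x_j$ be at least $\ell$ apart and lie in $[-\beta\Lambda,\beta\Lambda]$, with $\beta\le1/2$. Condition \eqref{load} holds because $a(I)\le2|I|/\ell\le\mu(I)/2$. By Eq.~\eqref{gap},
\begin{equation}
\Ex y_j^2=\int_0^\ell2r\,E\big(2r\sigma(x_j)\big)\,dr+o(1)\le\frac{\delta_c^2}{1-\beta^2}+o(1).
\end{equation}
Given $\delta>\delta_c$, choose the constants $\beta$ and $\ell$ so that $\delta_c^2/(1-\beta^2)+C_1e^{-c_1\ell}<\delta^2$. We conclude that \emph{any prescribed local $K$ of dimension at least $\sqrt N$, whose levels are at least $\ell$ apart and lie in $[-\beta\Lambda,\beta\Lambda]$, occurs with high probability as a sector of error at most $\delta$.}

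The free Hamiltonian
\begin{equation}\label{binary}
K\ket z=\ell\sum_{i=1}^n2^{i-1}z_i\ket z,\qquad n=\lfloor\log_2(\beta\Lambda/\ell)\rfloor=\log_2N+O(1),
\end{equation}
meets these conditions and is local for every pattern. No sector can have more than $\log_2N$ sites. This proves the second line of Eq.~\eqref{main}.

\section{Direct Sums of Lattices}\label{sec:sums}

So far we have looked for a single sector. We now ask for a decomposition
\begin{equation}\label{sum}
\Hil=\Big(\bigoplus_b\Hil_b\Big)\oplus\Hil_{\rm remainder}
\end{equation}
in which every $\Hil_b$ is a lattice sector and the remainder is small. Both size scales in Eq.~\eqref{main} appear here, and the smaller one needs no randomness.

\emph{Let $H$ be any Hamiltonian of dimension $N$, shifted and scaled so that $\|H\|\le N$. Let $0<\delta,\eta\le1$, and suppose that}
\begin{equation}\label{universal}
n=\Big\lfloor\log_2\frac{\ln N}{\ln(64/(\eta\delta))}\Big\rfloor
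\end{equation}
\emph{is positive. Then there is a decomposition \eqref{sum} into invariant subspaces, with $\dim\Hil_{\rm remainder}<\eta N$, such that on each $\Hil_b$ the Hamiltonian is within $\delta$ in operator norm of a free Hamiltonian on $n$ qubits.}

The proof is that of Szemer\'edi's cube lemma \cite{Sz}, adapted to allow repeated values. Divide $[-N,N]$ into $M=\lceil N/\delta\rceil$ equal bins, numbered consecutively. Then $N\le M\le2N/\delta$, and each level is within $\delta$ of the center of its bin.

Fix an eigenbasis. An \emph{$r$-cube} with base $a$ and steps $h_1,\dots,h_r$ is a family of $2^r$ distinct basis vectors, labeled by $z\in\{0,1\}^r$, whose levels lie in the bins $a+\sum_ih_iz_i$. The bin centers are an affine function of $z$, so an $n$-cube spans a subspace of the required kind. Two disjoint $r$-cubes with the same steps and with bases $a$ and $a+h$ form an $(r+1)$-cube.

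Suppose that we have $t\ge2$ disjoint $r$-cubes with the same steps, and that their bases take $d$ distinct values. If $d\le t/2$, we pair cubes with equal bases. This gives at least $(t-d)/2\ge t/4\ge t^2/(32M)$ disjoint pairs.

If $d>t/2$, we keep one cube for each base. There are $d(d-1)/2\ge d^2/4$ pairs of bases, so some difference $h$ occurs at least $d^2/(4M)$ times. The pairs with this difference are the edges of a union of paths, so at least half of them can be chosen disjoint. This again gives at least $t^2/(32M)$ pairs.

In either case we obtain that many disjoint $(r+1)$-cubes with common steps. Starting from any $t_0\ge\eta N$ basis vectors, induction produces
\begin{equation}
t_r\ge32M\Big(\frac{t_0}{32M}\Big)^{2^r}\ge32N\Big(\frac{\eta\delta}{64}\Big)^{2^r}\ge32
\end{equation}
disjoint $r$-cubes for each $r\le n$. So we can keep removing $n$-cubes until fewer than $\eta N$ vectors remain, which proves the statement.

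For fixed $\delta$ and $\eta$, Eq.~\eqref{universal} gives $n=\log_2\ln N+O(1)$. Comparison with Eq.~\eqref{upper} shows that the leading term cannot be improved when $\delta<\delta_c$. To leading order, then, no Hamiltonian has less lattice structure than a generic one.

At a larger but still bounded error, a generic Hamiltonian needs only a bounded number of summands.

\emph{For each $0<\eta<1/4$ there is a constant $C_\eta$ with the following property. With high probability $G$ has a decomposition \eqref{sum} into at most $C_\eta$ invariant sectors and a remainder of dimension at most $4\eta N$. Each sector is free, has at least $\log_2N-C_\eta$ qubits, and has error at most $C_\eta$.}

Choose $\tau$ so that the integral of $\sigma$ over $|x|\le(1-2\tau)\Lambda$ is at least $(1-\eta)N$. Let $n=\lfloor\log_2(\beta N)\rfloor$, where $\beta\le\eta$ is a small constant. Cut this range into consecutive half-open windows, each with $\int\sigma=2^n/(1-2\eta)$, and discard the last incomplete one. There are at most $2/\beta$ windows, each of length at most $2\beta N/\sqrt\tau$. We take $\beta$ so small that $\sigma$ varies by at most a factor $1+\eta/2$ across each of them.

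In every window place $2^n$ equally spaced points, with spacing equal to the window length divided by $2^n$. As in Eq.~\eqref{binary}, these points are the spectrum of a free Hamiltonian. Their total number is at least $(1-2\eta)(1-\eta)N-2^n\ge(1-4\eta)N$. Their density near $x$ is at most $(1-2\eta)(1+\eta/2)\sigma(x)$, so
\begin{equation}
a(I)\le(1-3\eta/2)\int_I\sigma+2/\beta .
\end{equation}
Since $\mu(I)=(1+o(1))\int_I\sigma$ uniformly for $I\subset\cB$, condition \eqref{load} holds for a large enough constant $\ell$.

Equation~\eqref{matchbound} now matches all the points at once, with mean cost at most $\ell^2+C_1+1$. Different windows use different eigenvectors, so their sectors are orthogonal. Each holds at least a fraction $\beta/2$ of the points and so has $\eps^2\le2(\ell^2+C_1+1)/\beta$, as required.

\section{A Worked Example: A Lattice Hidden in a Random Spectrum}\label{sec:hidden}

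We turn to our second question. Let $H_0$ be a true lattice Hamiltonian with $\|H_0\|\le N$, and place it next to a random remainder:
\begin{equation}
H=(G\oplus H_0)+V,\qquad\|V\|\le v .
\end{equation}
Here $V$ is any Hermitian perturbation, such as a tunneling term, and $v$ is a constant. The levels of the two summands may be completely interleaved. Suppose that we are handed $H$ in an unknown basis. Minimizing the tunneling alone will not find the lattice, because any set of eigenvectors spans a subspace with no tunneling. Requiring the error \eqref{error} to be small does find it.

\emph{Fix $\delta,\zeta>0$. There is a constant $A$ such that, with high probability, every sector of $H$ with at least $\nu(N)+A$ sites and error at most $\delta$ has weight}
\begin{equation}\label{identify}
w\le\big[12(\delta+v)^2\big]^{1/3}+\zeta
\end{equation}
\emph{in the remainder. This holds simultaneously for all $H_0$ and $V$ obeying the norm bounds.}

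Such a sector has error at most $\delta'=\delta+v$ with respect to $G\oplus H_0$. Let $w_0$ be the right side of Eq.~\eqref{identify}, and take $R=w_0/2$. The inequality $E(u)\ge1-u$ gives $m(R)\ge R^2-4R^3/3$. If $w\ge w_0$, Eq.~\eqref{key} would imply
\begin{equation}
(\delta'+\eta)^2+\eta\ge R^2w_0-\tfrac43R^3=\frac{w_0^3}{12}.
\end{equation}
But $w_0^3/12>\delta'^2$, so this is false if $\eta$ was chosen small enough. Equation~\eqref{identify} follows.

The true lattice, with projector $P_0$, is itself a sector of error at most $v$. Suppose that it has at least $\nu(N)+A$ sites, and take $\delta\ge v$. A search for sectors with the same $n$ and $q$ and error at most $\delta$ then has a solution, and every solution obeys
\begin{equation}
\frac1D\Tr(P-P_0)^2=2w\le2\big[12(\delta+v)^2\big]^{1/3}+2\zeta .
\end{equation}
For small $\delta$ the subspace is thus nearly determined by $H$.

The condition on the size is sharp up to the constant $A$. Already for $V=0$, Section~\ref{sec:lower} supplies equally accurate sectors with $\nu(N)+O(1)$ sites that lie entirely in the remainder. Note that Eq.~\eqref{identify} locates the subspace only. Whether the tensor factorization within it is unique is the separate problem studied in Ref.~\cite{CPR}.

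\section{Towards Cosmology}\label{sec:cosmo}

To see the scale of the transition, take the estimate $\ln N\sim10^{122}$ for our Hubble volume that was used in Ref.~\cite{PS}. For short-range interactions $\nu(N)\approx405+8$, whereas $\log_2N\approx1.4\times10^{122}$. Up to the additive constants, which we have not evaluated, a generic Hamiltonian of this size contains a few hundred sites on one side of $\delta_c$ and enough for the observable universe on the other.

This reconciles the negative results of Refs.~\cite{PS,CPR} with the positive findings of Refs.~\cite{LMS,LS,Cao}. When $N=2^n$, one level spacing is a fraction of order $2^{-n}$ of the bandwidth. An error can therefore be exponentially small and still lie far above $\delta_c$. Section~\ref{sec:sums} proves that an accuracy of order $2^{-n}$ is reached once a few summands and a small remainder are allowed. Section~\ref{sec:upper} proves that, for large lattices in the GUE, this order cannot be improved.

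The results also limit what can be inferred from finding a lattice. By Eq.~\eqref{duhamel}, the decomposition into a few free lattices describes the evolution of typical states in those sectors for all times much shorter than the inverse level spacing. Nor is any geometry preferred above $\delta_c$. For any pattern, the interacting energy function
\begin{equation}
\ell\Big[\sum_i2^{i-1}z_i+2^n\sum_{S\in\cS_n,\,|S|\ge2}\ \prod_{i\in S}z_i\Big]
\end{equation}
takes distinct values in $\ell\mathbb Z$ between $0$ and $\ell\,2^ns_n$. By Section~\ref{sec:macro} it occurs as a sector with $\log_2N-O(\ln\ln N)$ sites. The same random matrix thus contains enormous one-, two- and three-dimensional lattices, although with very inhomogeneous fields.

A large lattice sector with error below $\delta_c$, on the other hand, does not arise by accident. If a landscape of vacua is a direct sum of such sectors, then each one with more than $\nu(N)+O(1)$ sites is a non-generic feature of the Hamiltonian.

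\section{Conclusion}\label{sec:concl}

We have determined, up to a bounded number of sites, the largest lattice theory contained in a GUE Hamiltonian at every fixed positive error other than $\delta_c$. Below the critical error, passing to a subspace does not lift the $\ln\ln N$ ceiling, and the interaction pattern affects only the next term. Above it, a single lattice can occupy a finite fraction of Hilbert space. The size $\nu(N)$ that limits accidental lattices is also the size beyond which a true lattice can be located.

Several questions remain open. We have not treated the point $\delta=\delta_c$, or lattices whose sites have unequal dimensions. Our proofs use the determinantal structure of the GUE, so they do not cover the orthogonal ensemble used in Ref.~\cite{LMS}. Nor have we proved the suggestion of that paper that one 2-local lattice can fill the whole Hilbert space with exponentially small error. Finally, the macroscopic lattices that we constructed have couplings spread over many scales. It would be valuable to know how the second line of Eq.~\eqref{main} changes when translation invariance is imposed.

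\appendix

\section{A Primer on GUE Level Statistics}

We first state the published results that we use, and then derive Eq.~\eqref{uniform}.

The levels of $G$ form a determinantal point process, and $\|G\|/\Lambda\to1$ in probability \cite{Mehta,AGZ}. The correlation functions are $\det[\Gamma(y_i,y_j)]$, where
\begin{equation}
\Gamma(x,y)=\gamma\sum_{j=0}^{N-1}\psi_j(\gamma x)\psi_j(\gamma y),\qquad\gamma=\frac\pi{\sqrt{2N}},
\end{equation}
and the $\psi_j$ are the normalized harmonic-oscillator eigenfunctions. The mean density is $\Gamma(x,x)$. The matrices $[\Gamma(y_i,y_j)]$ are positive semidefinite, so Hadamard's inequality gives, for disjoint sets $I_v$ and positive integers $k_v$,
\begin{equation}\label{hadamard}
\Ex\prod_v\cN(I_v)\big(\cN(I_v)-1\big)\cdots\big(\cN(I_v)-k_v+1\big)\le\prod_v\mu(I_v)^{k_v}.
\end{equation}

Each count $\cN(I)$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. It therefore obeys the Chernoff bounds
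\begin{equation}\label{chernoff}
\Ex\,e^{t\cN(I)}\le e^{(e^t-1)\mu(I)},\qquad\Prob\big[\cN(I)\le(1-t)\mu(I)\big]\le e^{-t^2\mu(I)/2}\qquad(0\le t\le1).
\end{equation}

Call a function of the set of levels increasing if adding a level never lowers it. A determinantal process whose kernel is a locally trace-class positive contraction, as $\Gamma$ is, is \emph{negatively associated} (Ref.~\cite{Lyons}, Sec.~3). This means that bounded increasing functions $F_1$ and $F_2$ of the levels in disjoint regions satisfy
\begin{equation}\label{NA}
\Ex[F_1F_2]\le\Ex F_1\,\Ex F_2 .
\end{equation}
Changing both signs gives the same inequality for two decreasing functions. Induction extends it to products of several nonnegative increasing functions.

We also need the bulk asymptotics \cite{Szego,PSh}. For fixed $\tau>0$, uniformly in $|x|\le(1-\tau)\Lambda$ and in bounded $u,u'$,
\begin{equation}\label{sine}
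\Gamma(x+u,x+u')=\frac{\sin[\pi\sigma(x)(u-u')]}{\pi(u-u')}+o(1).
\end{equation}
The probability that an interval is empty is a Fredholm determinant, which is continuous under uniform convergence of kernels \cite{AGZ}. Hence, uniformly in the same range of $x$ and in bounded $r$,
\begin{equation}\label{gap}
\Prob[\xi(x)>r]=E\big(2r\sigma(x)\big)+o(1).
\end{equation}
For $|x|\le\Lambda/2$, the Plancherel--Rotach formula bounds $\psi_N(\gamma x)$ and $\psi_{N-1}(\gamma x)$ by $O(N^{-1/4})$. The Christoffel--Darboux identity then gives, for $|x|,|y|\le\Lambda/2$,
\begin{equation}\label{decay}
|\Gamma(x,y)|=\sqrt{\frac N2}\,\frac{|\psi_N(\gamma x)\psi_{N-1}(\gamma y)-\psi_{N-1}(\gamma x)\psi_N(\gamma y)|}{|x-y|}\le\frac C{|x-y|}.
\end{equation}

The function $E(u)$ is decreasing. It is the probability that a sum of independent Bernoulli variables with mean $u$ vanishes, so $1-u\le E(u)\le e^{-u}$. In particular $1/12\le\delta_c^2\le1/2$. In terms of the spacing density $\rho$ one has $E(u)=\int_u^\infty(u'-u)\rho(u')\,du'$ \cite{Mehta}. Substituting this into Eq.~\eqref{mR} gives
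\begin{equation}
\delta_c^2=\frac12\int_0^\infty uE(u)\,du=\frac1{12}\int_0^\infty u^3\rho(u)\,du ,
\end{equation}
as stated in Eq.~\eqref{main}.

It remains to control energies near and beyond the band edge. For $0<t<1$, Mehler's formula gives
\begin{equation}
\Gamma(x,x)\le\gamma\,t^{-N}\sum_{j\ge0}t^j\psi_j(\gamma x)^2=\frac{\gamma\,t^{-N}}{\sqrt{\pi(1-t^2)}}\exp\Big[-\gamma^2x^2\,\frac{1-t}{1+t}\Big].
\end{equation}
Take $t=e^{-1/(4\tau N)}$ and $|x|\ge(1-\tau)\Lambda$, so that $\gamma^2x^2\ge2N(1-\tau)^2$. The right side is then at most
\begin{equation}\label{edge}
(1+o(1))\sqrt{\pi\tau}\,\exp\Big[\frac{1-(1-\tau)^2}{4\tau}\Big]\le3\sqrt\tau
\end{equation}
for large $N$. Choosing $\tau=1/9$ and using Eq.~\eqref{sine} in the bulk, we obtain
\begin{equation}\label{density}
\sup_x\Gamma(x,x)\le1+o(1)\le2 .
\end{equation}

Finally, write $\Ex\min\{\xi(x),R\}^2=\int_0^R2r\,\Prob[\xi(x)>r]\,dr$. If $|x|\le(1-\tau/2)\Lambda$, then Eq.~\eqref{gap} and $\sigma\le1$ give $\Prob[\xi(x)>r]\ge E(2r)-o(1)$. Otherwise Eq.~\eqref{edge} applies throughout $[x-R,x+R]$ for large $N$, and
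\begin{equation}
\Prob[\xi(x)>r]\ge1-6R\sqrt\tau\ge E(2r)-6R\sqrt\tau .
\end{equation}
Integrating, and letting first $N\to\infty$ and then $\tau\to0$, proves Eq.~\eqref{uniform}.

\end{document}
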